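\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathfrak{X}_m}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Widder's theorem for fast diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strongly coupled systems $\partial_tu=\Delta\Phi(u)$, where $\Phi$ is a monotone vector field with growth of order $m\in\big(\frac{(N-2)_+}{N+2},1\big)$, such as $|u|^{m-1}u$. We prove that Widder's theorem holds for all these systems if and only if $N\le2$. In those dimensions every nonnegative solution has a Radon measure as initial trace and is determined by it, and every vector-valued Radon measure generates a solution. No condition at infinity is needed. For $N\geq3$ we construct infinitely many smooth positive solutions with the same locally integrable initial datum. In every dimension we find an energy class on which the initial trace is one-to-one, and we characterize its traces.
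\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal}
This paper determines to what extent the solutions of the fast diffusion system
\begin{equation}\label{S}\tag{S}
\partial_tu=\Delta\Phi(x,t,u),\qquad u:\RR^N\times(0,T]\to\RR^k,
\end{equation}
are classified by their initial traces. The field $\Phi$ takes values in $\RR^k$, is measurable in $(x,t)$ and vanishes at $u=0$. Omitting $(x,t)$ from the notation, we assume that for some $\Lambda\ge1$ and all $a,b\in\RR^k$,
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\Phi(a)\cdot a\ge\Lambda^{-1}|a|^{m+1},\\
(\Phi(a)-\Phi(b))\cdot(a-b)\ge\Lambda^{-1}|\Phi(a)-\Phi(b)|^{\frac{m+1}{m}},
\end{gathered}
\end{equation}
where $m_s<m<1$ and $m_s=\frac{(N-2)_+}{N+2}$. The model case is $\Phi(u)=|u|^{m-1}u$, but we assume no diagonal, variational or rotational structure.

Such a classification has three parts. First, solutions must have traces. In Section~\ref{se:traces} we describe the traces of the solutions whose energy grows at most at a critical rate as $t\to0$. We also show that, for $N\le2$, every nonnegative solution is of this kind.

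Second, each candidate trace must be attained. We prove this in Section~\ref{se:existence}.

Third, the trace must determine the solution, and here the dimension matters. Section~\ref{se:uniqueness} proves uniqueness of nonnegative solutions for $N\le2$. Section~\ref{se:counter} shows that it fails for every $N\geq 3$ and every $m\in(m_s,1)$.

\subsection{Precedents}
Widder~\cite{Wi} showed that nonnegative solutions of the heat equation on the line are determined by an initial measure, and Aronson~\cite{Ar} treated linear equations in any dimension. For $\partial_tu=\Delta u^m$ with $m>1$, the corresponding theory is contained in \cite{AC,BCP,DK1,Pi}. For $m<1$, Herrero and Pierre~\cite{HP} solved the problem with arbitrary locally integrable data. Dahlberg and Kenig~\cite{DK2} obtained the full classification by Radon measures when $m>(N-2)_+/N$.

The nonlinear uniqueness proofs use the order of the real line. Pierre's argument~\cite{Pi} needs the Newtonian potential of the solution to decrease in time, and the dual problem to preserve positivity. Data of infinite mass are reached through comparison and Kato's inequality. These tools are not available for the difference of two solutions of~\eqref{S}.

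For systems, monotone operator theory~\cite{Br,Li} gives well-posedness for data in $H^{-1}$. When $N\ge2$ this space contains neither Dirac masses nor general integrable functions. The recent scalar extensions of this approach to metric measure spaces~\cite{Ch,VS} likewise take data in $L^{m+1}$ or $H^{-1}$. More is known when the sum of the components solves a scalar equation, see~\cite{KL,KMV}. For strongly coupled systems, B\"ogelein, Duzaar and Scheven~\cite{BDS} proved higher integrability of the gradient in our range $m_s<m<1$, and Moring and Rainer~\cite{MR} proved stability with respect to $m$. Mielke and Schindler~\cite{MS} constructed one-dimensional similarity profiles for monotone fields. We are not aware of an earlier uniqueness theorem for such systems with planar measures as initial data, or with data of unrestricted growth.

The closest results are elliptic. Greco, Iwaniec and Sbordone~\cite{GIS} for equations, and Dolzmann, Hungerb\"uhler and M\"uller~\cite{DHM} for systems, proved uniqueness for $N$-Laplace problems with measure data. There, as here, the solutions fail to have finite energy only by a logarithm.

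\subsection{Main results}
We call a solution \emph{admissible} if, for every ball $B$,
\begin{equation}\label{eq:adm}
\sup_{0<\tau\le T}\int_{\tau/2}^{\tau}\int_B|u|^{m+1}\,dx\,dt<\infty.
\end{equation}
The bound may depend on $B$ in any way. Theorem~\ref{th:bijection} states that, in every dimension, the initial trace is a bijection from the admissible solutions onto an explicit space of distributions $\XX$ which does not depend on $\Phi$. This space contains the measures that satisfy $|\mu|(B_r)\le Cr^{N-2}$ locally, such as bounded densities on smooth curves in $\RR^3$. For $N\le2$ it contains all Radon measures.

Theorem~\ref{th:widder} is Widder's theorem for $N\le 2$ and $0<m<1$. Every solution which is nonnegative, or whose mass stays locally bounded, is automatically admissible. It is therefore determined by its trace. For the model system this gives a bijection between nonnegative solutions and $k$-tuples of nonnegative Radon measures. As a consequence, planar systems with homogeneous $\Phi$ have unique source solutions, which govern the large-time behaviour (Corollary~\ref{co:source}).

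Theorem~\ref{th:counter} shows that the restriction on the dimension is necessary. For $N\ge3$ there is an autonomous homogeneous field satisfying~\eqref{H} for which a continuum of smooth positive solutions share one locally integrable initial datum. Their energy exceeds~\eqref{eq:adm} by an arbitrarily small power of $\tau$, so that rate is sharp as well.

The positive results come from estimates for the potential $\int_0^t\Phi(u)$, a device that goes back to~\cite{OKC}. We localize with powers of a cut-off function as in~\cite{HP}, and we sum over dyadic time intervals in a way related to Widman's hole filling~\cite{Wd}. The counterexample uses a self-similar solution of a linear equation with a complex coefficient. Solutions of that kind were used by Frehse and Meinel~\cite{FM} and by Mooney~\cite{Mo} to produce singularities. Reading the coefficient off the unknown is an idea of Giusti and Miranda~\cite{GM}.

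\subsection{Outline of the paper}
Section~\ref{se:prelim} fixes the definitions, and Section~\ref{se:weighted} proves the two main estimates. Traces, existence and uniqueness occupy Sections~\ref{se:traces}, \ref{se:existence} and~\ref{se:uniqueness}. The counterexample is built in Section~\ref{se:counter}. Section~\ref{se:comments} lists what we do not settle.

\section{Preliminaries}\label{se:prelim}

\subsection{On the nonlinearity}
We use the exponents
\[
p=m+1,\qquad q=\frac{m+1}{m},\qquad d=\frac{2(1+m)}{1-m},
\]
which satisfy $\frac1p+\frac1q=1$ and $\frac1q+\frac1d=\frac12$. The condition $m>m_s$ says exactly that $d>N$. By~\eqref{H},
\begin{equation}\label{eq:growth}
|\Phi(a)-\Phi(b)|\le\Lambda^m|a-b|^m,\qquad |\Phi(a)|^q\le\Lambda^p|a|^p.
\end{equation}
Rescaling time multiplies $\Phi$ by a constant and only changes $\Lambda$, so we take $T=1$. The letter $C$ denotes constants depending on $N,k,m,\Lambda$, and further dependences are shown by subscripts.

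We call $\Phi$ \emph{autonomous} if it does not depend on $(x,t)$. The next criterion covers the model field.

\begin{Lemma}\label{le:criterion}
Let $\Phi\in C^1(\RR^k\setminus\{0\};\RR^k)$ be positively homogeneous of degree $m$, with $D\Phi(a)h\cdot h>0$ for all $a,h\ne0$. Then \eqref{H} holds for some $\Lambda$.
\end{Lemma}
\begin{proof}
By homogeneity and compactness, $D\Phi(a)h\cdot h\ge c|a|^{m-1}|h|^2$ and $|D\Phi(a)|\le c^{-1}|a|^{m-1}$ for some $c>0$. Euler's identity $m\Phi(a)=D\Phi(a)a$ gives the first inequality in~\eqref{H}. For $a\neq b$, let $J=\int_0^1|b+\theta(a-b)|^{m-1}d\theta$. Then
\[
(\Phi(a)-\Phi(b))\cdot(a-b)\ge cJ|a-b|^2\ge c^2|\Phi(a)-\Phi(b)|\,|a-b|.
\]
Since $|b+\theta(a-b)|\ge|\theta-\theta_0||a-b|$ for some $\theta_0\in\RR$, we have $J\le\frac{2}{m}|a-b|^{m-1}$. So $|\Phi(a)-\Phi(b)|\le\frac{2}{cm}|a-b|^m$, and the second inequality follows.
\end{proof}

\subsection{On solutions and their traces}
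We write $B_R$ for the ball of radius $R$ centred at the origin, and $I_j=(2^{-j-1},2^{-j}]$ for $j\ge0$.

\begin{Definition}
A \emph{solution in a ball $B$} is a function $u$ which belongs to $L^p(B\times(s,1))$ for every $s>0$ and satisfies~\eqref{S} in the sense of distributions. It is \emph{admissible in $B$} if
\[
K_B(u):=\sup_{j\ge0}\int_{I_j}\int_B|u|^p\,dx\,dt<\infty.
\]
When no ball is mentioned, these properties are required in every ball. A solution is \emph{nonnegative} if all its components are. It has \emph{locally bounded mass} if $u\in L^\infty(0,1;L^1(B))$ for every $B$.
\end{Definition}

For a bounded sequence $c_j\ge0$, set $\tilde c_j=\sum_{i\ge j}2^{-(i-j)/p}c_i$. Summing geometric series gives
\begin{equation}\label{eq:seq}
\sum_{l\le i<j}\tilde c_i\le C\Big(\sum_{l\le i<j}c_i+\tilde c_j\Big).
\end{equation}
If $g\ge0$ and $\int_{I_i}g^q\,dt\le c_i$ for all $i$, then H\"older's inequality gives
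\begin{equation}\label{eq:hardy}
\int_0^tg\le\sum_{i\ge j}2^{-i/p}c_i^{1/q}\le C2^{-j/p}\,\tilde c_j^{\,1/q}\qquad\text{for }t\in I_j.
\end{equation}

Let $u$ be admissible in $B$. By \eqref{eq:growth} and~\eqref{eq:hardy}, its \emph{potential} $W_u(t)=\int_0^t\Phi(u)\,ds$ is well defined, and
\begin{equation}\label{eq:W}
\|W_u(t)\|_{L^q(B)}\le\int_0^t\|\Phi(u)\|_{L^q(B)}\,ds\le CK_B(u)^{1/q}\,t^{1/p}.
\end{equation}
Since $\partial_t(u-\Delta W_u)=0$, there is a distribution $\mu$ on $B$ such that
\begin{equation}\label{eq:trace}
u(t)=\mu+\Delta W_u(t)\qquad\text{for a.e. }t.
\end{equation}
Thus $u(t)\to\mu$ in distributions as $t\to0$, outside a null set of times. We call $\mu$ the \emph{initial trace} of $u$.

\begin{Definition}
A \emph{splitting of size $L$ in $B$} of an $\RR^k$-valued distribution $\mu$ is a family of functions $(f_\tau,G_\tau)_{0<\tau\le1}$ such that, for every $\tau$,
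\[
\mu=f_\tau+\Delta G_\tau\ \text{ in }B,\qquad \tau\int_B|f_\tau|^p+\tau^{-1/m}\int_B|G_\tau|^q\le L.
\]
We say that $\mu\in\XX$ if some family of functions on $\RR^N$ is a splitting of $\mu$ of finite size in every ball.
\end{Definition}

\subsection{On monotone operators}
We need the following classical result, see \cite[Chapter~2]{Li}, \cite[Theorem~30.A]{Ze} and, for the last assertion, \cite[Chapter~4]{Ba}.

\begin{Theorem}\label{th:lions}
Let $V$ be a separable reflexive Banach space, densely and continuously embedded in a Hilbert space $\mathcal H$, so that $V\subset\mathcal H\subset V'$. Let $\mathcal A(t):V\to V'$ be monotone, hemicontinuous and weakly measurable in $t$. Assume that $\langle\mathcal A(t)v,v\rangle\ge c\|v\|^p$ and $\|\mathcal A(t)v\|\le c^{-1}\|v\|^{p-1}$ for some $c>0$. Then for each $f\in\mathcal H$ the problem $u'+\mathcal A(t)u=0$, $u(0)=f$, has a unique solution $u\in L^p(0,1;V)\cap C([0,1];\mathcal H)$.

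If $\mathcal A$ does not depend on $t$, its part $\mathcal A_{\mathcal H}$ in $\mathcal H$ is maximal monotone, and $u(t)=\lim_{J\to\infty}(I+\frac tJ\mathcal A_{\mathcal H})^{-J}f$ in $\mathcal H$.
\end{Theorem}

\section{Weighted energy estimates}\label{se:weighted}

Fix an integer $\ell\ge d$ and $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $R\ge1$ let $\zeta_R(x)=\zeta(x/R)$ and $\eta_R=\zeta_R^\ell$. In this section $\|\cdot\|_s$ is the norm of $L^s(\eta_R\,dx)$.

\begin{Lemma}\label{le:energy}
Let $Y\in W^{1,q}(t_1,t_2;L^q(B_{2R}))$ satisfy $\Delta Y\in L^p(B_{2R}\times(t_1,t_2))$. Then $\|\nabla Y(t)\|_2^2$ agrees a.e.\ with an absolutely continuous function $E$. For every $\varepsilon>0$ and a.e.\ $t$,
\begin{gather}
E\le\|\Delta Y\|_p\|Y\|_q+\|Y\|_q^q+CR^{N-d},\label{eq:E1}\\
E'+2\int\partial_tY\cdot\Delta Y\,\eta_R\le\varepsilon\|\partial_tY\|_q^q+E+C_\varepsilon R^{N-d}.\label{eq:E2}
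\end{gather}
\end{Lemma}
\begin{proof}
If $Y$ is smooth in $x$, integration by parts gives
\begin{gather*}
E=-\int Y\cdot\Delta Y\,\eta_R+\frac12\int|Y|^2\Delta\eta_R,\\
E'=-2\int\partial_tY\cdot\Delta Y\,\eta_R-2\int\partial_tY\cdot(\nabla Y\,\nabla\eta_R).
\end{gather*}
In general, let $Y_n$ be spatial mollifications of $Y$. Locally in $x$, the functions $Y_n$ and $\partial_tY_n$ converge in $L^q$ of space-time, and $\Delta Y_n$ converges in $L^p$. Apply the first identity to $Y_n-Y_{n'}$, with a cut-off function equal to one on the support of $\eta_R$. Since $q>2$, it shows that $\nabla Y_n$ converges in $L^2(\operatorname{supp}\eta_R\times(t_1,t_2))$. Both right-hand sides then converge in $L^1(t_1,t_2)$, so both identities hold for $Y$.

Since $\frac1q+\frac1d=\frac12$, Young's inequality gives
\begin{align*}
\tfrac12|Y|^2|\Delta\eta_R|&\le C|Y|^2(R\zeta_R)^{-2}\eta_R\le\big(|Y|^q+C(R\zeta_R)^{-d}\big)\eta_R,\\
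2|\partial_tY||\nabla Y||\nabla\eta_R|&\le\big(\varepsilon|\partial_tY|^q+|\nabla Y|^2+C_\varepsilon(R\zeta_R)^{-d}\big)\eta_R
\end{align*}
on the set where $\zeta_R>0$. As $\ell\ge d$, the integral of $(R\zeta_R)^{-d}\eta_R$ over this set is at most $CR^{N-d}$.
\end{proof}

Our first estimate controls a solution by its trace. The energy of any number of consecutive dyadic intervals is bounded by the energy just before them, with a constant that does not depend on how many they are. Taking many intervals lets us absorb that constant.

\begin{Theorem}[Local smoothing estimate]\label{th:apriori}
Let $R\ge1$ and let $u$ be admissible in $B_{2R}$. If its trace has a splitting of size $L$ in $B_{2R}$, then $K_{B_R}(u)\le C(1+L)$.
\end{Theorem}
\begin{proof}
Let $c_j=\int_{I_j}\|u\|_p^p\,dt$ and $S=\sup_j\tilde c_j$, which is finite by admissibility. Fix $j>l\ge0$, and put $\tau=2^{-l}$ and $Y=G_\tau+W_u$. By~\eqref{eq:trace},
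\[
\partial_tY=\Phi(u),\qquad \Delta Y=u-f_\tau.
\]
We use \eqref{eq:E2} with $\varepsilon$ small, together with \eqref{H}, \eqref{eq:growth} and Young's inequality. This gives
\[
E'+\frac1{2\Lambda}\|u\|_p^p\le E+C\Big(1+\frac L\tau\Big).
\]
Multiply by $e^{-t}$ and integrate from $t\in I_j$ up to $\tau$. We obtain
\begin{equation}\label{eq:ap1}
\sum_{l\le i<j}c_i\le C\big(E(t)+1+L\big).
\end{equation}
Choose $t\in I_j$ such that \eqref{eq:E1} holds and $\|u(t)\|_p^p\le2^{j+1}c_j$. By~\eqref{eq:hardy} and the identity $q/p=1/m$,
\[
2^{-j}\|\Delta Y(t)\|_p^p\le C(c_j+L),\qquad 2^{j/m}\|Y(t)\|_q^q\le C\big(\tilde c_j+2^{(j-l)/m}L\big).
\]
Young's inequality in~\eqref{eq:E1} gives $E(t)\le C(\tilde c_j+2^{(j-l)/m}L+1)$. Combining this with \eqref{eq:ap1} and~\eqref{eq:seq}, we find $C_0$, independent of $j$ and $l$, such that
\begin{equation}\label{eq:ap2}
\sum_{l\le i<j}\tilde c_i\le C_0\tilde c_j+C_02^{(j-l)/m}(1+L).
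\end{equation}

Fix an integer $n\ge2C_0^2+1$ and let $D=C_02^{n/m}(1+L)$. By~\eqref{eq:ap2}, $\tilde c_l\le C_0\tilde c_j+D$ for $l<j<l+n$. We add these inequalities and use~\eqref{eq:ap2} once more, with $j=l+n$:
\[
(n-1)\tilde c_l\le C_0\sum_{l\le i<l+n}\tilde c_i+nD\le C_0^2S+(C_0+n)D.
\]
Taking the supremum over $l$ gives $S\le S/2+C(1+L)$. Since $K_{B_R}(u)\le S<\infty$, the result follows.
\end{proof}

The second estimate replaces $L^1$ contraction. For the difference of two potentials, \eqref{eq:E1} shows at first only that $E$ stays bounded as $t\to0$. This makes the total dissipation finite, and therefore small on some dyadic intervals. On those intervals \eqref{eq:E1} shows that $E$ is small.

\begin{Theorem}[Stability estimate]\label{th:stability}
Let $R\ge1$ and let $u,v$ be admissible in $B_{2R}$, with $K_{B_{2R}}(u),K_{B_{2R}}(v)\le K$. Suppose that their traces differ by $\Delta G$, where $\|G\|_{L^q(B_{2R})}\le2^{-3n/p}$ for an integer $n\ge1$. Then
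\[
\int_{2^{-n}}^1\int_{B_R}|\Phi(u)-\Phi(v)|^q\,dx\,dt\le C_K\,n^{-1/q}+CR^{N-d},
\]
where the last constant does not depend on $K$.
\end{Theorem}
\begin{proof}
Let $Y=G+W_u-W_v$, so that $\Delta Y=u-v$ and $\partial_tY=\Phi(u)-\Phi(v)$. Let $c_j=\int_{I_j}\|\partial_tY\|_q^q\,dt$. By~\eqref{eq:growth}, $c_j\le\tilde c_j\le CK$. From \eqref{H} and~\eqref{eq:E2} with $\varepsilon=1/\Lambda$,
\[
E'+\Lambda^{-1}\|\partial_tY\|_q^q\le E+CR^{N-d}.
\]
Hence $\sum_{i<j}c_i\le C(E(t)+R^{N-d})$ for every $t\in I_j$.

Choose $t\in I_j$ such that \eqref{eq:E1} holds and $\|\Delta Y(t)\|_p\le C(2^jK)^{1/p}$. By~\eqref{eq:hardy},
\[
\|Y(t)\|_q\le C2^{-j/p}\theta_j,\qquad\text{where }\ \theta_j=2^{(j-3n)/p}+\tilde c_j^{\,1/q}.
\]
Thus $E(t)\le C(K^{1/p}\theta_j+\theta_j^q+R^{N-d})$. For $j\le2n$ we have $\theta_j\le C_K$, and therefore
\begin{equation}\label{eq:st}
\sum_{i<j}c_i\le C_K\theta_j+CR^{N-d}\qquad\text{for }j\le2n.
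\end{equation}
Taking $j=2n$ and using~\eqref{eq:seq} gives $\sum_{i<2n}\tilde c_i\le C_K$. So $\tilde c_j\le C_K/n$ for some $j$ with $n\le j<2n$. For this index $\theta_j\le C_Kn^{-1/q}$, and~\eqref{eq:st} gives the claim.
\end{proof}

\section{Existence of initial traces}\label{se:traces}

\begin{Theorem}\label{th:trace}
The initial trace of an admissible solution belongs to $\XX$.
\end{Theorem}
\begin{proof}
Let $f_\tau$ and $G_\tau$ be the averages of $u$ and $-W_u$ over the time interval $(\tau/2,\tau)$. By~\eqref{eq:trace}, $\mu=f_\tau+\Delta G_\tau$. By Jensen's inequality and~\eqref{eq:W}, this splitting has size at most $CK_B(u)$ in each ball $B$.
\end{proof}

Next we identify measures in $\XX$. For an $\RR^k$-valued Radon measure $\mu$, let
\[
M_R(\mu)=\sup\big\{r^{2-N}|\mu|(B_r(x)):|x|\le R,\ 0<r\le1\big\}.
\]
If $N\le2$, then $M_R(\mu)\le|\mu|(B_{R+1})$ is always finite.

\begin{Lemma}\label{le:measures}
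If $M_R(\mu)<\infty$ for all $R$, then $\mu\in\XX$. There is a splitting in which $f_\tau$ is a mollification of $\mu$, and whose size in $B_R$ is bounded in terms of $R$ and $M_{R+1}(\mu)$.
\end{Lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(B_1)$ be radial and nonnegative, with integral one. For any function $\phi$ write $\phi_r=r^{-N}\phi(\cdot/r)$. Since $\varphi_{1/2}-\varphi$ is radial with integral zero, it equals $\Delta\psi$ for a radial $\psi\in C_c^\infty(B_1)$. Then $\Delta(r^2\psi_r)=\varphi_{r/2}-\varphi_r$.

Let $\phi$ be $\varphi$ or $\psi$, and let $r\le1$. On $B_R$, the function $\mu*\phi_r$ has $L^1$ norm at most $C'$ and $L^\infty$ norm at most $C'r^{-2}$, where $C'$ depends on $R$ and $M_{R+1}(\mu)$. Hence
\begin{equation}\label{eq:moll}
\|\mu*\phi_r\|_{L^s(B_R)}\le C'r^{-2+2/s}\qquad\text{for }s\geq1.
\end{equation}
Given $\tau$, put $r=\tau^{1/(2m)}$ and $r_i=2^{-i}r$, and define
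\[
f_\tau=\mu*\varphi_r,\qquad G_\tau=\sum_{i\ge0}r_i^2\,\mu*\psi_{r_i}.
\]
By~\eqref{eq:moll} the series converges in $L^q(B_R)$, and its Laplacian telescopes to $\mu-f_\tau$. Up to constants, $\int_{B_R}|f_\tau|^p$ is at most $r^{-2m}=\tau^{-1}$, and $\int_{B_R}|G_\tau|^q$ is at most $r^2=\tau^{1/m}$.
\end{proof}

In low dimensions admissibility need not be assumed.

\begin{Theorem}\label{th:automatic}
Every nonnegative solution has locally bounded mass. If $N\le2$, every solution with locally bounded mass is admissible. Its trace is then a Radon measure, attained in the vague topology.
\end{Theorem}
\begin{proof}
For the first assertion we follow~\cite{HP}. Let $X(a)=\sum_i\int|a^i|\eta_R$ for $a:\RR^N\to\RR^k$. Since $\ell\ge2/(1-m)$, Young's inequality gives
\begin{equation}\label{eq:HP}
\sum_i\int|\Phi^i(a)||\Delta\eta_R|\le C\int|a|^m\zeta_R^{\ell-2}\le X(a)+C_R.
\end{equation}
If $u$ is nonnegative, testing~\eqref{S} with $\eta_R$ yields $|\frac d{dt}X(u)|\le X(u)+C_R$. So $X(u(t))$ is essentially bounded on $(0,1)$.

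Now let $N\le2$ and let $u$ have locally bounded mass. For $s\in(0,1/2)$, the function $u^s(x,t)=u(x,s+t/2)$ solves a system satisfying~\eqref{H}, with a constant independent of $s$. It is admissible, because it is locally in $L^p$ up to $t=0$. For a.e.\ $s$ its trace is $u(s)$. By Lemma~\ref{le:measures} and Theorem~\ref{th:apriori}, $K_{B_R}(u^s)$ is bounded uniformly for these $s$. Letting $s\to0$ on each dyadic interval shows that $K_{B_R}(u)<\infty$. Finally, the functions $u(t)$ converge in distributions and are locally bounded in $L^1$. They therefore converge vaguely to a Radon measure.
\end{proof}

\section{Existence of solutions with a given trace}\label{se:existence}

\begin{Theorem}\label{th:existence}
Every $\mu\in\XX$ is the initial trace of an admissible solution.
\end{Theorem}
\begin{proof}
Let $(f_\tau,G_\tau)$ be a splitting of $\mu$, and let $\tau_n=2^{-n}$. Take $V=L^p(B_n;\RR^k)$ and $\mathcal H=H^{-1}(B_n;\RR^k)$, with scalar product $\langle a,(-\Delta)^{-1}b\rangle$. Since $d>N$, we have $H_0^1(B_n)\subset L^q(B_n)$, and hence $V\subset\mathcal H$. By \eqref{H} and~\eqref{eq:growth}, Theorem~\ref{th:lions} applies to
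\[
\langle\mathcal A(t)a,b\rangle=\int_{B_n}\Phi(x,t,a)\cdot b\,dx.
\]
Let $u_n$ be the solution with datum $f_{\tau_n}$. Testing with $b=-\Delta\phi$, where $\phi\in C_c^\infty(B_n;\RR^k)$, shows that $u_n$ solves~\eqref{S} in $B_n$. It is admissible there, with trace $f_{\tau_n}$.

This trace has the splitting given by $(f_\tau,G_\tau-G_{\tau_n})$ for $\tau\ge\tau_n$ and by $(f_{\tau_n},0)$ for $\tau<\tau_n$. On a fixed ball its size is bounded independently of $n$. By Theorem~\ref{th:apriori},
\begin{equation}\label{eq:unif}
\sup_{n\ge2R}K_{B_R}(u_n)<\infty\qquad\text{for every }R\ge1.
\end{equation}
The traces of $u_n$ and $u_{n'}$ differ by $\Delta(G_{\tau_{n'}}-G_{\tau_n})$, and $G_{\tau_n}\to0$ in $L^q_{\rm loc}$. So Theorem~\ref{th:stability} gives, for all $s>0$ and $R\ge R_0\ge1$,
\[
\limsup_{n,n'\to\infty}\int_s^1\int_{B_{R_0}}|\Phi(u_n)-\Phi(u_{n'})|^q\le CR^{N-d}.
\]
Letting $R\to\infty$, we see that $\Phi(u_n)$ converges to some $w$ strongly in $L^q(Q)$, for every cylinder $Q=B_{R_0}\times(s,1)$.

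By~\eqref{eq:unif}, a subsequence of $u_n$ converges weakly in every $L^p(Q)$ to a function $u$, and $K_B(u)<\infty$ for all $B$. Passing to the limit in the monotonicity inequality gives
\[
\iint_Q(w-\Phi(v))\cdot(u-v)\ge0\qquad\text{for all }v\in L^p(Q).
\]
Taking $v=u\pm\varepsilon\phi$ and letting $\varepsilon\to0$, we get $w=\Phi(u)$. By \eqref{eq:W} and~\eqref{eq:unif}, it follows that $W_{u_n}\to W_u$ in $C([0,1];L^q(B))$ for every $B$. Thus the identity $u_n=f_{\tau_n}+\Delta W_{u_n}$ becomes $u=\mu+\Delta W_u$ in the limit. This says that $u$ solves~\eqref{S} with trace $\mu$.
\end{proof}

A general system need not preserve the sign of the components. The natural condition for this is
\begin{equation}\label{eq:sign}
\sign\Phi^i(a)=\sign a^i\qquad\text{for }a\in\RR^k,\ i=1,\dots,k,
\end{equation}
which the model field satisfies.

\begin{Proposition}\label{pr:sign}
Let $\Phi$ be autonomous and satisfy~\eqref{eq:sign}, and let $\mu$ be as in Lemma~\ref{le:measures}. Then $\mu$ is the trace of an admissible solution with locally bounded mass, which is nonnegative if $\mu$ is.
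\end{Proposition}
\begin{proof}
We run the previous construction with the splitting of Lemma~\ref{le:measures}. By Theorem~\ref{th:lions}, $u_n(t)$ is the limit in $H^{-1}$ of $J$ implicit steps of length $h=t/J$. One step sends $g\in V$ to the function $a\in V$ such that
\[
w=\Phi(a)\in H^1_0(B_n),\qquad a-h\Delta w=g.
\]
If $g^i\ge0$, testing the $i$-th equation with $\min\{w^i,0\}$ and using~\eqref{eq:sign} gives $w^i\ge0$. Hence $a^i\ge0$.

Next let $n\ge2R$, and test with $\beta_\varepsilon(w^i)\eta_R$, where $\beta_\varepsilon$ is an odd nondecreasing Lipschitz approximation of the sign function. We drop the nonnegative gradient term and let $\varepsilon\to0$. By~\eqref{eq:sign},
\[
\int|a^i|\eta_R\le\int|g^i|\eta_R+h\int|w^i||\Delta\eta_R|.
\]
Thus $X(a)\le X(g)+h(X(a)+C_R)$ by~\eqref{eq:HP}. Iteration and lower semicontinuity give $X(u_n(t))\le C_R(1+|\mu|(B_{2R+1}))$. This bound and the sign both pass to the weak limit $u$.
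\end{proof}

\section{Uniqueness}\label{se:uniqueness}

\subsection{Main results}

\begin{Theorem}\label{th:bijection}
Let $N\ge1$ and $m_s<m<1$, and assume~\eqref{H}. The initial trace is a bijection from the admissible solutions of~\eqref{S} onto $\XX$.
\end{Theorem}
\begin{proof}
In view of Theorems \ref{th:trace} and~\ref{th:existence}, only injectivity is left. Let $u$ and $v$ have the same trace. For fixed $R$, Theorem~\ref{th:stability} applies with $G=0$ and any $n$. Letting $n\to\infty$ removes the only term that depends on the size of the solutions, and leaves
\[
\int_0^1\int_{B_R}|\Phi(u)-\Phi(v)|^q\,dx\,dt\le CR^{N-d}.
\]
Since $d>N$, letting $R\to\infty$ gives $\Phi(u)=\Phi(v)$ a.e. Then $W_u=W_v$, and $u=v$ by~\eqref{eq:trace}.
\end{proof}

\begin{Theorem}[Widder's theorem]\label{th:widder}
Let $N\le2$ and $0<m<1$, and assume~\eqref{H}.
\begin{enumerate}
\item[(i)] Every solution which is nonnegative, or has locally bounded mass, has a Radon measure as initial trace. Two such solutions with the same trace coincide.
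\item[(ii)] Every $\RR^k$-valued Radon measure is the trace of exactly one admissible solution.
\item[(iii)] Suppose that $\Phi$ is autonomous and satisfies~\eqref{eq:sign}, as $|u|^{m-1}u$ does. Then the trace is a bijection from the solutions with locally bounded mass onto the $\RR^k$-valued Radon measures. It maps the nonnegative solutions onto the nonnegative measures.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (i) follows from Theorems \ref{th:automatic} and~\ref{th:bijection}. Part (ii) follows from Lemma~\ref{le:measures} and Theorem~\ref{th:bijection}. Part (iii) follows from (i) and Proposition~\ref{pr:sign}.
\end{proof}

\subsection{Source solutions and slow diffusion}
For autonomous $\Phi$, uniqueness allows us to join the solutions obtained for different $T$ into one defined for all $t>0$.

\begin{Corollary}\label{co:source}
Let $N=2$, and let $\Phi$ be autonomous, positively homogeneous of degree $m$, and satisfy~\eqref{H}. For $\mathbf M\in\RR^k$, the admissible solution $\mathcal U$ with trace $\mathbf M\delta_0$ is invariant under the scaling
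\[
u\mapsto u_\lambda(x,t)=\lambda^2u(\lambda x,\lambda^{2m}t).
\]
If $u$ is admissible and its trace is a finite measure $\mu$ with $\mu(\RR^2)=\mathbf M$, then $\Phi(u_\lambda)\to\Phi(\mathcal U)$ in $L^q_{\rm loc}(\RR^2\times(0,\infty))$ as $\lambda\to\infty$.
\end{Corollary}
\begin{proof}
The scaling preserves~\eqref{S}, admissibility and $\mathbf M\delta_0$, so $\mathcal U_\lambda=\mathcal U$ by uniqueness. The traces $\mu_\lambda$ of $u_\lambda$ have constant total variation and converge vaguely to $\mathbf M\delta_0$. By Lemma~\ref{le:measures} and Theorem~\ref{th:apriori}, $K_{B_{2R}}(u_\lambda)$ is bounded for each $R$.

Let $\Gamma=\frac1{2\pi}\log|x|$ and $G_\lambda=\Gamma*(\eta_{2R}(\mu_\lambda-\mathbf M\delta_0))$. Then $\Delta G_\lambda=\mu_\lambda-\mathbf M\delta_0$ in $B_{2R}$. On $B_{6R}$, the kernel $\Gamma$ is a continuous function plus a function of arbitrarily small $L^q$ norm. Hence $G_\lambda\to0$ in $L^q(B_{2R})$. Now apply Theorem~\ref{th:stability}, letting $\lambda\to\infty$ and then $R\to\infty$. The same argument works on any interval $(0,T]$.
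\end{proof}

Without weights, the method extends Pierre's theorem~\cite{Pi} to slow diffusion systems in the line and the plane.

\begin{Proposition}\label{pr:slow}
Let $N\le2$, $m\ge1$ and $p=m+1$. Instead of~\eqref{H}, assume that $\Phi$ is continuous in $a$ and that
\[
|\Phi(a)|\le\Lambda|a|^m,\qquad(\Phi(a)-\Phi(b))\cdot(a-b)\ge\Lambda^{-1}|a-b|^p.
\]
Let $u,v\in L^\infty(0,1;L^1(\RR^N))$ be solutions that belong to $L^p(\RR^N\times(s,1))$ for all $s>0$. If they have the same vague limit as $t\to0$, then $u=v$.
\end{Proposition}
\begin{proof}
Now $q=p/m\le2$, and all norms are taken on $\RR^N$. Suppose that $Y,\partial_tY\in L^q$ and $\Delta Y\in L^p$ on a time strip. The spatial mollifications of $Y$ lie in $H^1(\RR^N)$. Passing to the limit in them, we see that $E=-\int Y\cdot\Delta Y$ satisfies
\[
0\le E\le\|\Delta Y\|_p\|Y\|_q,\qquad E'=-2\int\partial_tY\cdot\Delta Y.
\]
These relations replace Lemma~\ref{le:energy}. The proof of Theorem~\ref{th:apriori} uses only the bounds $\Phi(a)\cdot a\ge\Lambda^{-1}|a|^p$ and $|\Phi(a)|^q\le C|a|^p$ on the field, so it applies with $\eta_R\equiv1$. For finite measures, \eqref{eq:moll} holds on $\RR^N$. Restarting at time $s$ as in Theorem~\ref{th:automatic}, we conclude that $K_{\RR^N}(u),K_{\RR^N}(v)\le K$ for some finite $K$.

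Take $Y=W_u-W_v$ and $c_j=\int_{I_j}\|u-v\|_p^p\,dt\le CK$. Choose $t\in I_j$ with $\|\Delta Y(t)\|_p^p\le2^{j+1}c_j$. By~\eqref{eq:W},
\[
\sum_{i<j}c_i\le CE(t)\le C_K\,c_j^{1/p}.
\]
So $\sum_i c_i<\infty$, and $c_j\to0$. The same inequality then gives $\sum_i c_i=0$.
\end{proof}

\section{Non-uniqueness in higher dimensions}\label{se:counter}

In this section $N\ge3$ and $m_s<m<1$. These two conditions allow us to fix $\gamma$ with
\begin{equation}\label{eq:gamma}
\frac N2+1<\gamma<\min\Big\{N,\frac2{1-m}\Big\},
\end{equation}
and we set $\beta=(2-\gamma(1-m))^{-1}>0$. Let $\Phi$ be autonomous and positively homogeneous of degree $m$. Then $u=t^{-\gamma\beta}U(r)$, with $r=|x|t^{-\beta}$, solves~\eqref{S} if and only if the radial function $U$ satisfies
\begin{equation}\label{eq:profile}
\Delta\Phi(U)+\beta(\gamma U+rU')=0.
\end{equation}
The initial datum depends only on the limit of $r^\gamma U$ at infinity. We therefore look for profiles that differ by a rapidly decaying function. A dot denotes $r\,d/dr$.

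\subsection{Auxiliary results}
We start with the classical self-similar solution of the scalar equation, and include a proof of the properties we use.

\begin{Lemma}\label{le:F}
There is a smooth positive radial function $F$ on $\RR^N$ with $F(0)=1$ and
\begin{equation}\label{eq:F}
\Delta F^m+\beta(\gamma F+rF')=0.
\end{equation}
The function $\xi=-rF'/F$ is positive for $r>0$, has positive derivative for small $r>0$, and satisfies $\sup\xi<2/(1-m)$. As $r\to\infty$, we have $\xi\to\gamma$ and $r^\gamma F\to c_*\in(0,\infty)$.
\end{Lemma}
\begin{proof}
The radial initial value problem with $F(0)=1$, $F'(0)=0$ has a smooth local solution, for which $\xi=\frac{\beta\gamma}{mN}r^2+O(r^4)$. Let $b=\beta r^2F^{1-m}$. While $F>0$, equation~\eqref{eq:F} reads
\begin{equation}\label{eq:xi}
\dot\xi=m\xi^2-(N-2)\xi+\frac bm(\gamma-\xi),\qquad \dot b=(2-(1-m)\xi)\,b.
\end{equation}
Thus $\xi$ cannot return to zero. Integrating~\eqref{eq:F} over a ball gives
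\[
-r^{N-1}(F^m)'=\beta r^NF-\beta(N-\gamma)\int_0^rs^{N-1}F\,ds<\beta r^NF,
\]
which says that $m\xi<b$. Where $\xi>\gamma$, it follows that $\dot\xi<\xi\,(\gamma+2-N-(1-m)\xi)$. Hence
\[
\xi\le\bar\xi:=\max\Big\{\gamma,\frac{\gamma+2-N}{1-m}\Big\}<\frac2{1-m}.
\]
So $F$ exists and is positive for all $r$. Moreover $b\ge cr^\theta$ for $r\ge1$, where $c>0$ and $\theta=2-(1-m)\bar\xi>0$. Since $\xi$ is bounded, the functions $\gamma\pm Dr^{-\theta}$ are barriers for the first equation in~\eqref{eq:xi} when $D$ and $r$ are large. Therefore $\xi-\gamma=O(r^{-\theta})$. Integration of $r(\log(r^\gamma F))'=\gamma-\xi$ gives the limit $c_*$.
\end{proof}

The next lemma is the key step. It gives a nontrivial solution with zero initial datum of a linear equation whose coefficient is complex.

\begin{Lemma}\label{le:A}
For every sufficiently small $r_0>0$ there are a smooth function $A:[0,\infty)\to\CC$ and a smooth radial function $g:\RR^N\to\CC$ such that
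\begin{equation}\label{eq:g}
\Delta(F^{m-1}Ag)+\beta(\gamma g+rg')=0.
\end{equation}
They satisfy $\re A>0$, $A=1$ outside $[r_0/4,r_0]$, and $g(0)\ne0$. The function $g$ decays faster than any power of $r$.
\end{Lemma}
\begin{proof}
Let $\kappa=\gamma-2$ and $\kappa'=N-\gamma$. By~\eqref{eq:gamma}, $0<\kappa'<\kappa$. It suffices to solve
\begin{equation}\label{eq:f}
F^{m-1}A\,\Delta f+\beta(\kappa f+rf')=0,
\end{equation}
since then $g=\Delta f$ satisfies~\eqref{eq:g}.

\emph{Two solutions with $A=1$.} The function $f_0=r^{-\kappa}\int_0^rs^{\kappa-1}F^m\,ds$ is smooth and positive on $\RR^N$, and $\kappa f_0+rf_0'=F^m$. Taking the Laplacian of this identity and using~\eqref{eq:F}, we find that $r^\gamma(\Delta f_0+\beta F)$ is constant. The constant is zero, so $\Delta f_0=-\beta F$, and $f_0$ solves~\eqref{eq:f} with $A=1$.

Let $b=\beta r^2F^{1-m}$ as before. Reduction of order gives a second positive solution for $r>0$,
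\[
f_1(r)=f_0(r)\int_r^\infty s^{1-N}f_0(s)^{-2}\exp\Big(-\int_0^s\frac{b(\varrho)}{\varrho}\,d\varrho\Big)ds.
\]
The functions $f_0$ and $\dot f_0$ are bounded. For $r\ge1$ we also have $f_0\ge cr^{-\kappa}$ and $b\ge cr^\theta$. So the integral converges, and $f_1$ and $f_1'$ decay faster than any power. As $r\to0$, $\dot f_1/f_1\to2-N$.

\emph{A differential inequality.} For a nonvanishing function $f$, set $\omega=\kappa+\dot f/f$. Then $r^2\Delta f/f=\dot\omega+(\omega-\kappa)(\omega+\kappa')$. Where $\omega\ne0$, equation~\eqref{eq:f} is therefore equivalent to
\begin{equation}\label{eq:R}
\frac bA=\mathcal R(\omega):=-\frac{\dot\omega}\omega-\omega+\kappa-\kappa'+\frac{\kappa\kappa'}\omega.
\end{equation}
We may prescribe $\omega$ and use this to define $A$, provided that $\re\mathcal R(\omega)>0$. If $\omega=e^{i\phi}/h$ with $h>0$, then
\[
h\re\mathcal R(\omega)=P(h,\phi):=\dot h+(\kappa-\kappa')h-(1-\kappa\kappa'h^2)\cos\phi.
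\]

Let $\omega_0$ and $\omega_1$ correspond to $f_0$ and $f_1$. As $r\to0$, they tend to $\kappa$ and $-\kappa'$. Put $h_0=1/\omega_0$ and $h_1=-1/\omega_1$. Since $\kappa'<\kappa$, for small $r_0$ we have
\[
0<h_0<h_1,\qquad \kappa\kappa'h_0^2<1\qquad\text{on }(0,r_0].
\]
By~\eqref{eq:R} with $A=1$, both $P(h_0,0)$ and $P(h_1,\pi)$ are positive there.

\emph{Joining the two solutions.} On $(0,r_0/4]$ take $\omega=\omega_0$. On $[r_0/4,r_0/2]$ keep $h=h_0$ and let $\phi$ pass smoothly from $0$ to $\pi$. Then $P(h_0,\phi)\ge P(h_0,0)>0$.

On $[r_0/2,r_0]$ keep $\phi=\pi$ and take $h=(1-\chi)h_0+\chi h_1$, where $\chi$ increases smoothly from $0$ to $1$. We choose $\phi$ and $\chi$ constant near the ends of their intervals. The part of $P(h,\pi)$ without derivatives is concave in $h$. Hence
\[
P(h,\pi)\ge(1-\chi)P(h_0,\pi)+\chi P(h_1,\pi)+\dot\chi\,(h_1-h_0)>0.
\]

Define $A$ by~\eqref{eq:R} on $[r_0/4,r_0]$, and let $A=1$ elsewhere. Let $f=f_0$ for $r\le r_0/4$, and continue it by $\dot f=(\omega-\kappa)f$, with $\omega=\omega_1$ for $r\ge r_0$. Then $f$ is smooth, solves~\eqref{eq:f}, and is a multiple of $f_1$ for $r\ge r_0$. By~\eqref{eq:f}, $g=\Delta f$ decays faster than any power. Finally, $g(0)=-\beta$.
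\end{proof}

\subsection{The counterexample}

\begin{Theorem}\label{th:counter}
Let $N\ge3$ and $m_s<m<1$, and let $\gamma$ satisfy~\eqref{eq:gamma}. There is an autonomous field $\Phi:\RR^4\to\RR^4$ satisfying~\eqref{H}, smooth away from the origin and positively homogeneous of degree $m$, for which \eqref{S} has a continuum of distinct smooth solutions on $\RR^N\times(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] All their components are positive.
\item[(ii)] As $t\to0$, they all converge to the same function $\mathbf c\,|x|^{-\gamma}$, with $\mathbf c\in\RR^4$. The convergence holds in $L^s_{\rm loc}(\RR^N)$ for $1\le s<N/\gamma$.
\item[(iii)] For each of them, $\int_{\RR^N}|u(t)|^{m+1}$ is a finite constant times $t^{-1-\beta(2\gamma-N-2)}$.
\end{enumerate}
\end{Theorem}

As $\gamma$ decreases to $N/2+1$, the exponent in (iii) tends to $-1$. So~\eqref{eq:adm} cannot be relaxed by any power of $\tau$. At the same time $N/\gamma$ tends to $2N/(N+2)$, the exponent at which $L^s_{\rm loc}$ embeds in $H^{-1}_{\rm loc}$.

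\begin{proof}
\emph{Step 1: a component that records the position.} The functions $\lambda^{2/(1-m)}F(\lambda r)$ all solve~\eqref{eq:F}. Their derivative at $\lambda=1$ is $\sigma F$, where $\sigma=\frac2{1-m}-\xi$. Therefore
\begin{equation}\label{eq:sigma}
\Delta(m\sigma F^m)+\beta\big(\gamma\sigma F+r(\sigma F)'\big)=0,\qquad0<\sigma\le\frac2{1-m}.
\end{equation}
By Lemma~\ref{le:F}, there is $r_1$ such that $\xi'>0$ on $(0,r_1]$, and $\inf_{r\ge r_1}\xi>0$. Apply Lemma~\ref{le:A} with $r_0<r_1$ so small that $\xi(r_0)$ is less than this infimum. Then $\sigma$ is a diffeomorphism near $[r_0/4,r_0]$, and the values it takes on that interval are taken nowhere else. So there is a smooth $\mathsf A:\RR\to\CC$ such that
\[
\mathsf A(\sigma(r))=A(r)\quad\text{for all }r\ge0,\qquad\re\mathsf A>0,
\]
and $\mathsf A-1$ has compact support in $(0,\frac2{1-m})$.

\emph{Step 2: the field.} Write points of $\RR^4$ as $a=(v,y,z)\in\RR\times\RR\times\CC$. For $\varepsilon>0$, let $\chi_\varepsilon:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, equal to $0$ on $[\varepsilon,\infty)$, and such that $|s\chi_\varepsilon'(s)|\le\varepsilon$. A slowly varying function of $\log s$ has these properties. Define
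\begin{gather*}
\Phi_0(a)=|a|^{m-1}a,\qquad\Phi_1(a)=v^{m-1}(v,my,z),\\
\Phi_2=\Phi_0+\chi_\varepsilon\big(|(y,z)|/v\big)(\Phi_1-\Phi_0).
\end{gather*}
Here and below, terms containing a cut-off are set to zero for $v\le0$.

We check the hypothesis of Lemma~\ref{le:criterion} for $\Phi_2$. By homogeneity it is enough to take $v=1$ and $s=|(y,z)|\le\varepsilon$. There $\Phi_1-\Phi_0=O(s)$, and so
\[
D\Phi_2=(1-\chi_\varepsilon)\diag(m,1,1,1)+\chi_\varepsilon\diag(m,m,1,1)+O(\varepsilon).
\]
Fix $\varepsilon<1/2$ so small that the symmetric part of this matrix is positive definite. There is $\varepsilon_1\in(0,\varepsilon)$ such that $\Phi_2=\Phi_1$ on the cone $|(y,z)|<\varepsilon_1v$. Let $\delta=(1-m)\varepsilon_1/4$ and, for $\varepsilon'<\varepsilon_1/2$, define
\[
\Phi(a)=\Phi_2(a)+\chi_{\varepsilon'}\Big(\frac{|z|}v\Big)v^{m-1}\Big(\mathsf A\Big(\frac y{\delta v}\Big)-1\Big)(0,0,z).
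\]
The new term is supported in that cone. At a point $(1,y,z)$ of its support, $D\Phi$ differs by $O(\varepsilon')$ from a block diagonal matrix. The first block is the $(v,y)$ block of $D\Phi_2(1,y,0)$. The second is multiplication by the complex number $1-\chi_{\varepsilon'}+\chi_{\varepsilon'}\mathsf A$. The symmetric parts of both blocks are positive definite, uniformly in $\varepsilon'$. So, for small $\varepsilon'$, Lemma~\ref{le:criterion} shows that $\Phi$ satisfies~\eqref{H}.

\emph{Step 3: the solutions.} Let $U_\lambda=(F,\delta\sigma F,\lambda g)$ with $\lambda\in\RR$. We have $\delta\sigma\le\varepsilon_1/2$, and $g/F$ is bounded. So both cut-offs equal $1$ along $U_\lambda$ when $|\lambda|$ is small, and
\[
\Phi(U_\lambda)=\big(F^m,\ \delta m\sigma F^m,\ \lambda F^{m-1}Ag\big).
\]
By \eqref{eq:F}, \eqref{eq:sigma} and~\eqref{eq:g}, $U_\lambda$ solves~\eqref{eq:profile}. The solutions $u_\lambda=t^{-\gamma\beta}U_\lambda(|x|t^{-\beta})$ are distinct because $g(0)\ne0$.

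They are bounded by a multiple of $|x|^{-\gamma}$. For $x\neq0$, Lemmas \ref{le:F} and~\ref{le:A} give
\[
\lim_{t\to0}u_\lambda(x,t)=c_*\Big(1,\ \delta\Big(\frac2{1-m}-\gamma\Big),\ 0\Big)|x|^{-\gamma},
\]
which does not depend on $\lambda$. Dominated convergence proves (ii). Part (iii) follows by scaling, since $\beta(\gamma p-N)=1+\beta(2\gamma-N-2)>0$.

To obtain (i), take an orthogonal matrix $O$ that maps the $v$-axis unit vector to $\frac12(1,1,1,1)$. Since $|(y,z)|<v/2$ along $u_\lambda$, all components of $Ou_\lambda$ are positive. We replace $u_\lambda$ by $Ou_\lambda$ and $\Phi$ by $O\Phi(O^{-1}\,\cdot)$. This preserves \eqref{H}, (ii) and (iii).
\end{proof}

\begin{Remark}\label{re:variational}
If $\Phi$ may depend on $(x,t)$, uniqueness fails even for gradients of convex functions. Identify $\CC$ with $\RR^2$. Where $A\ne1$ we have $g\ne0$, because $F^{m-1}Ag=-\beta\omega f$. At such points let $S$ be the matrix
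\[
\begin{pmatrix}\re A&\im A\\ \im A&(1+(\im A)^2)/\re A\end{pmatrix}
\]
in the basis $(g/|g|,ig/|g|)$, and let $S$ be the identity elsewhere. Then $S$ is symmetric and $Sg=Ag$. Let
\[
\mathsf M=\big(1+F^{-2}Sg\cdot g\big)^{\frac{1-m}{1+m}}\diag(1,S),
\]
evaluated at $r=|x|t^{-\beta}$. This matrix is bounded and uniformly positive definite. The field $\Phi(x,t,a)=(\mathsf Ma\cdot a)^{(m-1)/2}\mathsf Ma$ on $\RR^3$ is the gradient of a convex function of $a$. It satisfies~\eqref{H}, since it equals $\mathsf M^{1/2}\Phi_0(\mathsf M^{1/2}a)$. It maps $(F,\pm g)$ to $F^{m-1}(F,\pm Ag)$. So $t^{-\gamma\beta}(F,\pm g)$ are two solutions with the same initial datum.
\end{Remark}

\section{Comments and possible extensions}\label{se:comments}

\textsc{The isotropic field for $N\ge3$:} Theorem~\ref{th:counter} rules out a Widder theorem based on~\eqref{H} alone. It does not decide the particular case $\Phi(u)=|u|^{m-1}u$ with $N\ge3$ and $k\ge2$. There Theorem~\ref{th:bijection} applies, but we have not settled uniqueness for general measures.

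\textsc{Variational systems:} The field in Theorem~\ref{th:counter} is not a gradient, and the one in Remark~\ref{re:variational} is not autonomous. We do not know of an example which is both.

\textsc{Slow diffusion:} Proposition~\ref{pr:slow} gives only uniqueness, and only for finite mass. The way we absorb the cut-off terms in Lemma~\ref{le:energy} needs $m<1$. For $m\ge1$ a growth condition is necessary already when $k=1$, and we have not looked for the optimal one for systems.

\textsc{The range $m\le m_s$:} This range is nonempty only for $N\ge3$. In it the error $R^{N-d}$ no longer tends to zero, and our argument does not give uniqueness without conditions at infinity.

\end{document}
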